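\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\tK}{\widetilde K}
\newcommand{\tB}{\widetilde B}
\newcommand{\tD}{\widetilde D}
\newcommand{\tP}{\widetilde P}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\oW}{\overline W}
\DeclareMathOperator{\ric}{ric}

\title[The covariant holographic entropy cone in three dimensions]{The covariant holographic entropy cone in three dimensions via transport along null hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
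We prove that the Hubeny--Rangamani--Takayanagi entropies of a three-dimensional space-time satisfying the null energy condition are the minimal cuts of a weighted graph. The spatial slice may have any genus and any number of boundary components. Hence every static holographic entropy inequality holds for time-dependent states in $2+1$ dimensions, and the covariant and static entropy cones coincide there. This was known when the fundamental group is trivial or cyclic. The proof uses concavity of the length element along null hypersurfaces to construct a geodesic current from the Lorentzian metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ryu--Takayanagi formula \cite{RT} expresses the entropy of a boundary region in a static holographic state as the area of a minimal surface. Cutting and pasting such surfaces produces infinitely many linear inequalities, which define the holographic entropy cone \cite{BNO}. For time-dependent states the minimal surfaces are replaced by the extremal surfaces of Hubeny, Rangamani and Takayanagi (HRT) \cite{HRT}. These do not lie on a common spatial slice, so they cannot be cut and pasted. Wall \cite{Wall} derived strong subadditivity and monogamy of mutual information for them from the null energy condition. Whether the remaining inequalities survive has been a basic question since \cite{BNO}.

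We answer this question in three space-time dimensions, for every orientable spatial topology.

Let $(M,g)$ be a smooth, globally hyperbolic space-time of dimension $3$. Let $K$ be a compact, connected, oriented surface contained in a spacelike Cauchy surface, with boundary $B\neq\emptyset$. We assume that $B$ is \emph{convex}, meaning that its curvature vector is spacelike and points to the side of $K$. In an asymptotically anti-de Sitter space-time one takes for $M$ the domain of dependence of a complete slice, and for $B$ a large cutoff circle in each end. A \emph{slice} is a smooth, compact, spacelike, acausal surface with boundary $B$ and the same domain of dependence as $K$.

Divide $B$ into regions $A_0,\dots,A_N$, each a finite union of intervals and circles. For $I\subset\{1,\dots,N\}$ put $A_I=\bigcup_{i\in I}A_i$ and
$$
S_\Sigma(I)=\inf\{|c| : c\subset\Sigma \mbox{ homologous to } A_I\},\qquad S(I)=\sup_\Sigma S_\Sigma(I).
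$$
Here $\Sigma$ is a slice, $c$ is a finite collection of curves, $|c|$ is its length, and homology is taken mod $2$. This is the maximin entropy \cite{Wall} with a radial cutoff as in \cite{GMW}.

An \emph{HRT curve} for $I$ is a finite disjoint union $\gamma_I$ of spacelike geodesics of $M$ such that $\gamma_I$ is properly embedded in some slice, is homologous to $A_I$, and satisfies $|\gamma_I|\le S(I)$. The last condition holds, for instance, if $\gamma_I$ is shortest in its homology class on that slice.

For a finite graph with nonnegative edge weights and terminals $0,\dots,N$, let $G(I)$ be the least weight of a cut separating the terminals in $I$ from the others. The functions $G$ form a closed polyhedral cone $\mathcal C_N$, which equals the cone of static holographic entropies \cite{BNO}.

\subsection{Statement of main result}

\begin{theorem}\label{main}
Let $(M^3,g)$, $K$ and $A_0,\dots,A_N$ be as above, and assume $\ric(k,k)\ge0$ for all null vectors $k$. Suppose that every $I$ has an HRT curve $\gamma_I$. Then there is a finite weighted graph with
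$$|\gamma_I|=S(I)=G(I)\qquad\mbox{for all } I\subset\{1,\dots,N\}.$$
In particular, $S$ satisfies every static holographic entropy inequality.
\end{theorem}

The existence of the curves $\gamma_I$ is the standing assumption that the HRT formula applies, and we do not prove it. We assume nothing about geodesics in other homotopy classes or in covering spaces. We also make no assumption of genericity and none on singularities.

\begin{corollary}\label{cone}
For every $N$, the convex cone generated by the entropies $S$ in Theorem \ref{main} has closure $\mathcal C_N$.
\end{corollary}

The equality of the two cones in three dimensions was asserted by Czech and Dong \cite{CD}, whose argument uses kinematic space. Grado-White, Grimaldi, Headrick and Hubeny \cite{GGHH1} found an error in that argument for multiply connected space-times. They extended it from the simply connected case to fundamental group $\mathbb Z$, and tested other topologies numerically in vacuum. Rota and Weinberg \cite{RW} showed that Wall's method of proof gives no further inequality for five regions. Constructions of covariant graph models are studied in \cite{GGHH2,Zhao}, and perturbative evidence for the inequalities is given in \cite{GHH,GHHS,CFWX}. We make no claim about higher dimensions.

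Ketterer describes the null energy condition as displacement convexity along null hypersurfaces \cite{Ket}. In three dimensions its pointwise form, the classical focusing inequality, says that the length element of a curve is concave under null transport. We use this in three ways.
\begin{itemize}
\item It makes the causal wedge of a convex curve geodesically convex. This allows a Lorentzian version of Birkhoff's curve shortening \cite{Bir}.
\item It makes the Jacobi equation of a spacelike geodesic a cooperative system. This yields geodesics between any two boundary points of the universal cover.
\item It shows that the least lengths of these geodesics satisfy a quadrilateral inequality.
\end{itemize}
In the last step we intersect wedges, an idea that appears in work of Bousso and Penington \cite{BP}. The quadrilateral inequality defines a geodesic current \cite{Bon}, in the way that Otal \cite{Otal} recovers the Liouville current from lengths. This current is an equivariant form of the kinematic measure in \cite{CD}, and it gives the weights of the graph.

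Section 2 normalizes the space-time and collects the facts on null transport. Section 3 proves Theorem \ref{main}. Section 4 contains the consequences for the entropy cone.

\section{Preliminaries}

\subsection{Lorentzian manifolds}

We use two results of Bernal and S\'anchez \cite{BS} on globally hyperbolic space-times. A compact acausal spacelike hypersurface with boundary extends to a spacelike Cauchy hypersurface. Every spacelike Cauchy hypersurface is the zero set of a Cauchy temporal function, and this function splits the metric orthogonally. Thus
$$M=\R\times Y,\qquad g=\nu\,(-dt^2+h_t),\qquad K\subset\{0\}\times Y .$$
Let $\pi:M\to Y$ be the projection. Slices are graphs over $K$.

We write $J(X)=J^+(X)\cup J^-(X)$. Two points are \emph{related} if they are equal or joined by a causal curve. A parametrized curve is \emph{acausal} if distinct parameters give unrelated points. Put
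$$D=\{z\in\R\times K: z\notin J(B)\}.$$

\begin{lemma}\label{normal}
Let finitely many slices be given. One can change $(M,g)$ away from them so that they remain slices and the following hold.
\begin{enumerate}
\item $M$ is globally hyperbolic and $Y$ is $K$ with open collars attached.
\item $h_t\ge h$ for a complete metric $h$ on $Y$, and $h_t$ is locally bounded uniformly in $t$. In particular $\overline D$ is compact.
\item The null energy condition holds on $\overline D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the slices lie in $\{|t|<T\}$. Replace $Y$ by an open collar neighborhood of $K$, and choose a complete metric $h'$ on it. Replace $h_t$ by $h_{\chi(t)}+\rho h'$. Here $\chi$ is bounded with $\chi(t)=t$ for $|t|\le T+1$, and $\rho\ge0$ vanishes near $K$ and equals $1$ outside a compact set. This gives (1) and (2). The light cones do not widen for $|t|\le T$, so the slices remain acausal.

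For a positive function $\Omega$ and a null vector $k$, in dimension three,
\begin{equation}\label{confric}
\ric_{\Omega^{-2}g}(k,k)=\ric_g(k,k)+\Omega^{-1}\nabla^2\Omega(k,k).
\end{equation}
Take $\Omega=1+f$, where $f=\exp(\lambda r-1/r)$ for $r=|t|-T>0$ and $f=0$ otherwise. For large $\lambda$ we have $f''\ge\frac12(\lambda+r^{-2})^2f$, and hence $\nabla^2f(k,k)\ge c\lambda^2f\,dt(k)^2$ on $\overline D$. Where $|t|\le T+1$, both terms in \eqref{confric} are nonnegative on $\overline D$. Where $|t|\ge T+1$ we have $f\ge1$, and the second term dominates.
\end{proof}

From now on we assume (1)--(3). Let $\tM$ be the universal cover. Preimages in it are denoted by $\tK,\tB,\tD,\tS$.

We recall some standard facts \cite[Chapters 10 and 14]{ON}. Let $X\subset\tM$ be closed, with $t$ bounded on $X$. Then $J^+(X)$ is closed, and its boundary is the graph of a locally Lipschitz function. A causal curve from $X$ to a point outside $I^+(X)$ is an unbroken null geodesic. If it starts where $X$ is a smooth spacelike curve, then it starts orthogonally and has no focal point before its end. If a null geodesic from $x$ reaches $z\ne x$ with future directed tangent $k$, then the directions $v$ at $z$ with $\langle k,v\rangle<0$ enter $I^+(x)$. The time reversed statements hold as well.

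A convex normal neighborhood is \emph{small} if any two related points in it are joined by a causal geodesic within it. Every point has a basis of small neighborhoods. A \emph{chord} is a geodesic segment in a small neighborhood.

Let a spacelike curve have unit tangent $T$ and curvature vector $\kappa=\nabla_TT$. Its projection to $Y$ is a regular curve. Let $e_+$ and $e_-$ be future and past directed null normals which project to its left, with $\langle e_+,e_-\rangle=1$. We call
$$\R T+[0,\infty)e_++[0,\infty)e_-=\{v:\langle e_+,v\rangle\ge0,\ \langle e_-,v\rangle\ge0\}$$
the \emph{left cone}. A vector \emph{points left} if it lies in the interior of this cone. Such a vector spans a spacelike plane together with $T$. We orient $B$ so that $K$ is on its left. Convexity of $B$ then means that its curvature vector points left.

\subsection{Conformal factors}\label{conf}

Up to a positive factor, the curvature vector of a curve in the metric $\Omega^{-2}g$ is
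\begin{equation}\label{confcurv}
\Omega\kappa+\nabla^\perp\Omega .
\end{equation}

\begin{definition}
A smooth function $\Omega>0$ on $\tM$ is \emph{admissible} if
\begin{itemize}
\item outside a compact set it agrees with a function invariant under deck transformations;
\item in the metric $\Omega^{-2}g$, the curve $\tB$ is convex and $\ric(k,k)>0$ for all null vectors $k\neq0$ over the closure of $\tD$.
\end{itemize}
\end{definition}

By \eqref{confric} and \eqref{confcurv}, the admissible functions form a convex set. For a slice $\Sigma$ choose a temporal function $t_\Sigma$ vanishing on $\Sigma$, and put
$$\omega_\Sigma=\cosh(\lambda t_\Sigma)-1.$$
Then $\omega_\Sigma$ and $d\omega_\Sigma$ vanish on $\Sigma$. For all large $\lambda$ we have $\nabla^2\omega_\Sigma(k,k)\ge c\lambda^2dt(k)^2$ for null vectors over $\overline D$. Hence $1+\varepsilon\omega_\Sigma$ is admissible for every $\varepsilon>0$.

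\emph{Until the final proof in Section \ref{graph}, all metric notions refer to $\Omega^{-2}g$ for an admissible $\Omega$.}

\subsection{Null hypersurfaces}

Let $c(s)$ be a spacelike curve of unit speed with null normal $k(s)$. Its null transport is $\Phi(s,r)=\exp_{c(s)}(rk(s))$. The metric pulls back under $\Phi$ to $y^2ds^2$, where
\begin{equation}\label{concave}
y_{rr}=-\ric(\Phi_r,\Phi_r)\,y,\qquad y(s,0)=1,\qquad y_r(s,0)=-\langle\kappa,k\rangle .
\end{equation}
Thus $y$ is concave in $r$ up to the first focal point. This is the three-dimensional case of the concavity in \cite{Ket}. In particular, if $c$ is a geodesic, then $0\le y\le1$ up to the first focal point.

The next lemma is a simple instance of the maximum principle for null hypersurfaces \cite{Gal}.

\begin{lemma}\label{focus}
Let a future directed null geodesic in the closure of $\tD$ run from an interior point of a spacelike curve $c$ to an interior point of a spacelike geodesic $\sigma$. If its initial tangent $k$ satisfies $\langle\kappa,k\rangle\ge0$, then $\sigma$ meets $I^+(c)$.
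\end{lemma}

\begin{proof}
Suppose not. Then the null geodesic is orthogonal to both curves and has no interior focal point of either. Near its midpoint, the future transport of $c$ and the past transport of $\sigma$ are therefore smooth null hypersurfaces which are tangent to each other. By \eqref{concave}, the future expansion of the first is negative and that of the second is positive. Comparing second fundamental forms, we find points of the second hypersurface in the chronological future of the first. These points lie in $J^-(\sigma)\cap I^+(c)$, a contradiction.
\end{proof}

\begin{lemma}\label{contact}
Let $\sigma,\sigma'$ be spacelike geodesic segments with interiors in $\tD$. Assume they are uniform limits of curves $c_j,c_j'$ such that no point of $c_j$ is related to a point of $c_j'$. If interior points of $\sigma$ and $\sigma'$ are related, then these points coincide and the segments are tangent there.
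\end{lemma}

\begin{proof}
Since $\ll$ is open, $\sigma'$ misses $I^\pm(\sigma)$. By Lemma \ref{focus}, related interior points coincide. Suppose the tangents there are independent. If their projections are parallel, then their span contains $\partial_t$, and $\sigma'$ meets $I^\pm(\sigma)$. Otherwise $\pi\sigma$ and $\pi\sigma'$ cross transversally, so $\pi c_j$ meets $\pi c_j'$ for large $j$. But two points with the same projection are related.
\end{proof}

\subsection{Arcs and wedges}

\begin{definition}
An \emph{arc} is an acausal, piecewise smooth, spacelike curve between two points $p\ne q$ of $\tB$. Its interior is required to lie in $\tD$, and at both ends it must leave $\tB$ in a direction pointing left of $\tB$.

An arc is \emph{convex} if the following hold. On each smooth piece, $\kappa$ either vanishes identically or points left everywhere. At each corner, the outgoing tangent points left of the incoming one.

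A \emph{polygon} is a piecewise geodesic arc. A \emph{line} is a component of the preimage of a closed geodesic in $D$ which is acausal and not null-homotopic.
\end{definition}

Let $\beta$ be a convex arc or a line, and put $\hat\beta=\beta\cup\tB$. This set is closed and acausal. The curve $\pi\beta$ is properly embedded in $\tK$. Let $U(\beta)$ be the part of the interior of $\tK$ to its left. The \emph{wedge} of $\beta$ is
$$W(\beta)=\{z:\pi z\in U(\beta),\ z\notin J(\hat\beta)\}.$$
We also put $W(\emptyset)=\tD$. The set $W=W(\beta)$ has the following properties.

\smallskip
\noindent(W1) $W$ is the region over $U(\beta)$ between two continuous graphs, which meet exactly over $\partial U(\beta)$. Hence $W$ is the interior of $\oW$, and every point of $\oW$ has arbitrarily small neighborhoods that meet $W$ in a connected set. Moreover $\oW$ misses $I^\pm(\hat\beta)$.

\smallskip
\noindent(W2) At a smooth point of $\hat\beta\cap\oW$, the tangent cone of $\oW$ lies in the left cone. At a corner, including $p$ and $q$, it lies in the left cones of both adjacent pieces and so contains no line. Indeed, the tangent cone projects into the tangent sector of $U(\beta)$, and none of its vectors is timelike separated from a tangent ray of $\hat\beta$.

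\smallskip
\noindent(W3) Every $z\in\partial W\setminus\hat\beta$ lies on a \emph{generator}. This is a null geodesic in $\partial W$ starting in direction $e_\pm$ from a smooth point of $\hat\beta$, called its \emph{foot}. If $k$ is the tangent of a generator, directed away from the foot, then the tangent cone of $\oW$ at that point lies in $\{\langle k,\cdot\rangle\ge0\}$.

\smallskip
To see (W3), join $\hat\beta$ to $z$ by a null geodesic. Its projection cannot meet $\pi\hat\beta$ again, because $\hat\beta$ is acausal and $z\notin I^\pm(\hat\beta)$. So the geodesic lies in $\partial W$. Suppose it starts at a corner with tangent rays $v,w$. Its initial tangent $k$ satisfies $\langle k,v\rangle\le0$ and $\langle k,w\rangle\le0$, since otherwise $z\in I^\pm(\hat\beta)$. By (W2), the orthogonal projection of $k$ to the spacelike plane of $v,w$ is a nonzero vector in the convex sector they span. This is impossible. The last assertion of (W3) follows from the causal facts recalled above.

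We regard each point of $\beta$ as its own foot. All feet of points in $\partial W\cap\tD$ lie on $\beta$.

\begin{lemma}[Null transport decreases length]\label{transport}
Let $\beta$ be a convex polygon from $p$ to $q$, and let $W=W(\beta)$.
\begin{enumerate}
\item For each slice $\Sigma$ there is a simple path from $p$ to $q$ in $\oW\cap\tS$ of length at most $|\beta|$, which meets $\tB$ only at its ends.
\item Let $\alpha$ be an acausal Lipschitz curve. If a Borel set $F\subset\beta$ contains all feet of points of $\alpha\cap\partial W\cap\tD$, then this part of $\alpha$ has length at most $|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(s,r)$ be the null transport of $\beta$ along $e_+$ for $r\ge0$ and along $e_-$ for $r\le0$. On generators we have $0\le y\le1$. Two points with a common foot are related. So an acausal set contains at most one point with a given foot.

(1) Let $X$ be the frontier in $\tS$ of the set of points that lie over $\overline{U(\beta)}$ and outside $J(\beta)$. Then $X$ is a compact subset of $\oW\cap J(\beta)$, and $X\cap\tB=\{p,q\}$. Null geodesics meet $\tS$ transversally, so the point at which $\Phi(s,\cdot)$ meets $\tS$ moves with speed $y$. Hence $\mathcal H^1(X)\le|\beta|$.

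Every path in $\tS$ between the two parts of $\tB$ determined by $p,q$ meets $X$. Since $\tS$ is simply connected, $p$ and $q$ lie in one component of $X$. A continuum of finite length contains a simple path between any two of its points, and (1) follows.

(2) Cover $\{y>0\}$ by countably many sets on which $\Phi$ is bi-Lipschitz. On the corresponding sets of parameters write $\alpha=\Phi(s,r)$. There $|\dot\alpha|=y|\dot s|\le|\dot s|$ almost everywhere. Make these parameter sets disjoint. Then $s$ is injective on their union and has values in $F$, so their total contribution is at most $|F|$.

At a zero of $y$ we have $y_r\ne0$. So $\{y=0\}$ is covered by countably many smooth curves, and their images have null or vanishing tangent. They contribute no length.
\end{proof}

Part (1) is the representative of an extremal surface on a slice, as used by Wall \cite{Wall}.

\section{Proof of the main result}

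\subsection{The null energy condition implies convexity of wedges}

An open set $O$ has the \emph{chord property} if the following holds: whenever a limit of geodesic segments contained in $O$ has both endpoints in $O$, it is contained in $O$.

Suppose $O$ has this property and $V$ is small. Then every component $Q$ of $O\cap V$ is geodesically convex. Indeed, for $x\in Q$ the set of $x'\in Q$ whose chord to $x$ lies in $O$ is open and closed in $Q$. Consequently the chord from $z\in\overline Q\cap V$ to $x\in Q$ lies in $\overline Q$. By varying $x$ we see that
\begin{equation}\label{open}
\mbox{its initial direction is interior to the tangent cone of $\overline Q$ at $z$.}
\end{equation}

\begin{lemma}\label{wedge}
Let $\beta$ be a convex arc, a line, or empty, and let $W=W(\beta)$. A spacelike geodesic segment in $\oW$ either has its interior in $W$ or is contained in $\beta$. The set $W$ has the chord property.
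\end{lemma}

\begin{proof}
Let $z\in\partial W$ be an interior point of such a segment $\sigma$. If $z\notin\hat\beta$, then (W3) and Lemma \ref{focus} show that $\sigma$ meets $I^\pm(\hat\beta)$. This contradicts (W1), so $z\in\hat\beta$.

By (W2), $z$ is not a corner and $\sigma$ is tangent to $\hat\beta$ at $z$. If $\kappa$ pointed left at $z$, then $\pi\sigma$ would pass to the right of $\pi\hat\beta$ at second order. So $z$ lies on a geodesic piece of $\beta$, and $\sigma$ runs along this piece. It cannot pass through a corner. Hence $\sigma\subset\beta$.

This proves the chord property for spacelike limits. If a causal segment meets $J(\hat\beta)$, then one of its endpoints lies in $J(\hat\beta)$. This proves it for causal limits.
\end{proof}

\begin{lemma}\label{limit}
A spacelike geodesic from $p\in\tB$ to $q\in\tB$, $q\ne p$, which is a uniform limit of arcs is an arc. So is a spacelike geodesic from $p$ to $q$ that is embedded in the lift of a slice.
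\end{lemma}

\begin{proof}
By Lemma \ref{wedge} with $\beta=\emptyset$, its interior lies in $\tD$. By \eqref{open} it leaves $\tB$ in directions pointing left. It remains to prove acausality in the first case. By Lemma \ref{contact}, two related interior points would be a tangential self-intersection. If the velocities were equal there, the geodesic would be periodic and would never reach $\tB$. If they were opposite, its velocity would vanish halfway between the two parameters.
\end{proof}

\subsection{Edges and inscribed polygons}

Let $\beta_1,\dots,\beta_m$ be given. We assume either that $m=1$ and $\beta_1$ is a convex arc, or that they are geodesic arcs with pairwise distinct endpoints together with at most one line. Put
$$W=\bigcap_iW(\beta_i),\qquad E=\oW\cap J^+\Big(\bigcup_i\beta_i\Big)\cap J^-\Big(\bigcup_i\beta_i\Big).$$
The set $W$ has the chord property and is the interior of $\oW$. We call $E$ its \emph{edge}. No point of $W$ is related to a point of $E$. If $m=1$, then $E=\beta_1$.

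\begin{lemma}\label{edge}
The edge is a closed, acausal, one-dimensional Lipschitz submanifold. Its boundary points are those endpoints of the $\beta_i$ that lie to the left of all the other $\beta_j$. At an interior point $z$ of $E$, the tangent cone of $\oW$ lies in the left cone of some spacelike vector. Near $\pi z$, the set $\pi W$ is one side of $\pi E$.
\end{lemma}

\begin{proof}
{\bf 1.} A point of $E\setminus\tD$ lies causally between $\tB$ and some $\beta_i$, so it is an endpoint of $\beta_i$. It has a neighborhood that misses $J(\beta_j)$ for $j\ne i$. In this neighborhood $W=W(\beta_i)$ and $E=\beta_i$. This describes the boundary points.

{\bf 2.} Let $z\in E\cap\tD$. By (W1) and the chord property, each $W(\beta_i)$ agrees near $z$ with a geodesically convex set. So $W\cap V$ is convex for every sufficiently small convex normal neighborhood $V$ of $z$. Join the points of $\oW$ near $z$ by chords to a fixed ball in $W\cap V$. In product coordinates this gives a truncated open cone $\Theta$ with $z'+\Theta\subset W$ for all $z'\in\oW$ near $z$.

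Let $t^+$ and $t^-$ be the Lipschitz functions whose graphs bound $J^+(\bigcup\beta_i)$ and $J^-(\bigcup\beta_i)$. We have $t^-\le t\le t^+$ on $\oW$, and both are equalities exactly on $E$. Hence the points of $W$ over a small neighborhood of $\pi z$ are close to $z$. So $\pi W$ satisfies a uniform interior cone condition there, and $\partial(\pi W)$ is a Lipschitz graph.

A point of $\oW$ near $z$ projects into $\pi W$ exactly if $t^-<t^+$ at its projection. So near $z$ the edge is the graph of $t^+$ over $\partial(\pi W)$.

{\bf 3.} By (W2) and (W3), the tangent cone of $\oW$ at $z$ lies in $\{\langle k,\cdot\rangle\ge0,\ \langle l,\cdot\rangle\ge0\}$ for a future null vector $k$ and a past null vector $l$. It has interior by Step 2, so $k$ and $l$ are independent. They therefore define a left cone.

{\bf 4.} Suppose $z\le z'$ are distinct points of $E$. By acausality of the sets $\hat\beta_i$, both lie in $\tD$. Let $z\in J^+(\beta_i)$. Since $z'\notin I^+(\beta_i)$, the two points lie on one future generator of $W(\beta_i)$. Let $k$ be its tangent at $z$. The tangent cone of $\oW$ at $z$ lies in $\{\langle k,\cdot\rangle\ge0\}$. Since $z'\in J^-(\bigcup\beta_j)$, the set $\oW$ misses $I^-(z')$. So this cone also lies in $\{\langle k,\cdot\rangle\le0\}$, which contradicts Step 2.
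\end{proof}

An \emph{edge arc} is a compact component of $E$ with two endpoints, oriented so that $\pi W$ is on its left.

\begin{lemma}\label{inscribe}
Let $z_0,\dots,z_n$ divide an edge arc $\alpha$ into pieces $\alpha_j$ contained in small neighborhoods $V_j$. Assume that no $z_j$ lies on two of the $\beta_i$. Then the chords $\sigma_j$ from $z_{j-1}$ to $z_j$ form a convex polygon. Its left side is contained in the left side of $\pi\alpha$.
\end{lemma}

\begin{proof}
{\bf 1.} Each point of $\alpha_j$ lies in the closure of exactly one component of $W\cap V_j$. This component is locally constant along $\alpha_j$. Hence $\sigma_j\subset\oW$. The chord $\sigma_j$ is spacelike, because $E$ is acausal. By Lemma \ref{wedge}, either its interior lies in $W$, or it lies in some $\beta_i$. In the first case we call $\sigma_j$ \emph{free}. In the second case $\sigma_j\subset E$, so $\sigma_j=\alpha_j$.

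{\bf 2.} We claim that $O_j=W\setminus J(\sigma_j)$ has the chord property. If $\sigma_j$ is not free, then $O_j=W$. Let $\sigma_j$ be free, and let $\sigma$ be a limit of segments in $O_j$ with endpoints in $O_j$. Then $\sigma\subset W$, so $\sigma$ is unrelated to the ends of $\sigma_j$.

Suppose $\sigma$ meets $J(\sigma_j)$. Then $\sigma$ is not causal, and by Lemma \ref{contact} it runs along $\sigma_j$. Since it cannot reach the ends of $\sigma_j$, its own endpoints lie on $\sigma_j$. This is a contradiction.

{\bf 3.} Let $k\ne j$. Apart from a common vertex, $\alpha_k$ misses $J(\sigma_j)$. As in Step 1, $\alpha_k$ and $\sigma_k$ lie in the closure of one component $Q$ of $O_j\cap V_k$. In particular $\sigma_k$ is a limit of chords unrelated to $\sigma_j$.

Two free chords cannot meet tangentially at interior points, since each is a maximal segment in $W$ and their pairs of endpoints differ. So their interiors are unrelated, by Lemma \ref{contact}. All other points of the polygon lie in $E$. Hence the polygon is acausal. Moreover, if $\sigma_k$ is free, then its interior lies in $Q$. By \eqref{open} the polygon leaves $\tB$ correctly, so it is an arc.

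{\bf 4.} Let $v,w$ be the unit tangents of $\sigma_j,\sigma_{j+1}$ at $z_j$, both directed away from $z_j$. If neither chord is free, then the polygon agrees with one $\beta_i$ near $z_j$, and there is nothing to prove. By symmetry assume that $\sigma_{j+1}$ is free.

By Step 3 and \eqref{open}, $w$ is interior to the tangent cone of $\overline{O_j}$. This set misses $I^\pm(\sigma_j)$, so $w'-v$ is not timelike for any $w'$ near $w$. Thus $\langle w-v,w-v\rangle>0$. Next, $v$ lies in the left cone given by Lemma \ref{edge}, and $w$ lies in its interior. Thus $\langle v+w,v+w\rangle>0$. It follows that $|\langle v,w\rangle|<1$, so $v$ and $w$ span a spacelike plane.

The projected polygon does not enter the right side of $\pi\alpha$, which proves the last assertion of the lemma. By Lemma \ref{edge}, that side contains an open half-plane of directions at $\pi z_j$. So the polygon turns left at $z_j$, and the corner is convex.
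\end{proof}

\subsection{Convex arcs shorten to geodesics}

For distinct $p,q\in\tB$ define
$$d(p,q)=d_\Omega(p,q)=\inf\{|\gamma|:\gamma\mbox{ is a geodesic arc from $p$ to $q$}\},$$
with $\inf\emptyset=\infty$, and put $d(p,p)=0$. Lemma \ref{transport}(1) gives
\begin{equation}\label{lower}
d(p,q)\ge \operatorname{dist}_{\tS}(p,q)\qquad\mbox{for every slice }\Sigma .
\end{equation}

\begin{proposition}\label{shorten}
Every edge arc $\alpha$ from $p$ to $q$ satisfies $d(p,q)\le|\alpha|$. In particular, this holds for every convex arc.
\end{proposition}

\begin{proof}
Only finitely many points lie on two of the $\beta_i$. The lengths of inscribed polygons converge to $|\alpha|$ as the mesh tends to zero, by dominated convergence. By Lemma \ref{inscribe} we may therefore assume that $\alpha$ is a convex polygon.

{\bf 1.} Let $\beta$ be a convex polygon. A \emph{cut} replaces a subarc $\beta|_{[a,b]}$ that lies in a small neighborhood by its chord. By Lemma \ref{inscribe} the result is a convex polygon, and its left side lies in $U(\beta)$.

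Let $\beta^\tau$ be obtained by cutting $\beta|_{[a,\tau]}$, for $a<\tau\le b$. Parametrize $\beta$ with unit speed, and let $T$ be the final unit tangent of the chord. The corner of $\beta^\tau$ at $\beta(\tau)$ is convex or straight. Hence
$$\frac{d}{d\tau}|\beta^\tau|=\langle T,\dot\beta(\tau)\rangle-1\le0 .$$
So cuts do not increase length.

{\bf 2.} Lorentzian length does not give compactness, so we also control the $h$-length $L(\beta)$ of $\pi\beta$. A spacelike vector $v$ over the closure of $\tD$ satisfies $|dt(v)|\le C|d\pi(v)|_h$. By the geodesic equation, projections of spacelike geodesics therefore have $h$-curvature at most a constant $C_0$.

The sets $U(\beta^\tau)$ decrease with $\tau$, so the normal velocity of the projected chord has a sign. By the first variation formula, $\frac d{d\tau}L(\beta^\tau)$ is at most $C_0$ times the rate at which $h$-area is swept out.

Let $\mathcal P$ be the set of polygons obtained from $\alpha$ by finitely many cuts. We have shown that
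$$\Psi(\beta)=L(\beta)-C_0\operatorname{area}_h\big(U(\alpha)\setminus U(\beta)\big),\qquad\beta\in\mathcal P,$$
does not increase under cuts.

The area term is bounded on $\mathcal P$. Indeed, Lemma \ref{transport}(1) for the slice $K$ gives a simple path $c$ from $p$ to $q$ in $\overline{U(\beta)}$ of length at most $|\alpha|$. The left side of $c$ lies in $U(\beta)$. So $U(\alpha)\setminus U(\beta)$ lies on, or is enclosed by, the loop $\pi\alpha\cup c$. All these loops lie in one compact disc in $\tK$.

Thus $L$ is bounded on $\mathcal P$, and $\Psi$ is bounded below.

{\bf 3.} Choose $\beta_k\in\mathcal P$ with $\Psi(\beta_k)\to\inf\Psi$. Since $L$ is bounded, we may assume after further cuts that $\beta_k$ consists of a bounded number of uniformly short chords. A subsequence converges to a broken geodesic $\gamma$ from $p$ to $q$. Its pieces are spacelike or null, and $|\gamma|\le|\alpha|$.

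Suppose $\gamma$ has a break. Let $T_-\ne T_+$ be its tangents there, scaled to have unit projections. Cut $\beta_k$ between points at small $h$-distance $r$ before and after the break. At the first new vertex the two tangents do not span a timelike plane. Let $k\to\infty$ and then $r\to0$.

If $d\pi(T_-)=d\pi(T_+)$, it follows that $T_-$ and $T_-+T_+$ do not span a timelike plane. This is false, because their span contains $\partial_t$. So $\pi\gamma$ has a corner. For fixed small $r$ the cut then lowers $L(\beta_k)$, and hence $\Psi(\beta_k)$, by an amount bounded away from zero. This contradicts the choice of $\beta_k$.

So $\gamma$ is a geodesic. It is spacelike because $p,q$ are unrelated, and it is an arc by Lemma \ref{limit}.
\end{proof}

\subsection{Dependence on the conformal factor}

\begin{proposition}\label{continuity}
For every admissible $\Omega$, the function $d_\Omega$ is finite and upper semicontinuous on pairs of distinct points. If $\Omega_0,\Omega_1$ are admissible and $|\Omega_1-\Omega_0|\le C\min(\Omega_0,\Omega_1)$ on $\tD$, then $d_{\Omega_1}\le e^Cd_{\Omega_0}$.
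\end{proposition}

\begin{proof}
Fix $p\neq q$. Put $\Omega_s=(1-s)\Omega_0+s\Omega_1$ and $d_s=d_{\Omega_s}(p,q)$.

{\bf 1.} \emph{The function $s\mapsto d_s$ is lower semicontinuous, and finite values are attained.} Parametrize geodesic arcs from $p$ to $q$ by the $h$-length of their projections. Their velocities are uniformly bounded, and $\nabla_{\dot\gamma}\dot\gamma=f\dot\gamma$ with $f$ uniformly bounded. So $\log\langle\dot\gamma,\dot\gamma\rangle$ is uniformly Lipschitz.

Suppose that $\langle\dot\gamma,\dot\gamma\rangle\to0$ at some points of a sequence of such arcs. Then the same holds on intervals of any fixed length around these points, and $|\dot t|$ is bounded away from zero on them. Since $t$ is bounded on $\tD$, the parameter intervals have bounded length. A subsequence then converges to a null geodesic from $p$ to $q$, which is impossible.

Hence a sequence of geodesic arcs of bounded length has a subsequence converging to a spacelike geodesic. The limit is an arc by Lemma \ref{limit}.

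{\bf 2.} Let $\gamma$ realize $d_s<\infty$. Choose $e_\pm$ parallel along $\gamma$. On normal fields vanishing at the ends, the linearization of the curvature vector is
\begin{align*}
\mathcal L(ue_++ve_-)={}&\big(u''+mu+\ric(e_-,e_-)v\big)e_+\\
&+\big(v''+mv+\ric(e_+,e_+)u\big)e_- ,
\end{align*}
where $m$ is a curvature term. This operator is symmetric for $\int\langle\cdot,\cdot\rangle$, and its off-diagonal coefficients are positive. By the maximum principle, $(c-\mathcal L)^{-1}$ is strongly positive on the cone $u,v\ge0$ for large $c$. By the Krein--Rutman theorem, $\mathcal L$ has a largest real eigenvalue $\mu$. It is simple, and it has an eigenfield $\xi$ with $u,v>0$ in the interior.

\smallskip
{\it Claim.} $\mu\le0$.

\noindent{\it Proof of the claim.} Suppose $\mu>0$. Choose a field vanishing at the ends whose image under $\mathcal L$ points left at the ends, and add a small multiple of it to $\xi$. We get a field $\xi'$ such that $\mathcal L\xi'$ points left on the closed interval and $\int\langle\mathcal L\xi',\xi'\rangle>0$. Being an arc is a $C^1$-open condition on curves with ends on $\tB$. So for small $\varepsilon>0$ the curve $\exp(\varepsilon\xi')$ is a convex arc. Its length is
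$$|\gamma|-\frac{\varepsilon^2}2\int\langle\mathcal L\xi',\xi'\rangle+O(\varepsilon^3)<d_s .$$
This contradicts Proposition \ref{shorten}. $\blacktriangle$

\smallskip
{\bf 3.} If $\mu<0$, then $\mathcal L$ is invertible. So $\gamma$ continues to a smooth family of geodesic arcs when $s$ and the endpoints vary.

If $\mu=0$, then $\mathcal L$ has kernel $\R\xi$ and range $\xi^\perp$. The field $n=e_++e_-$ satisfies $\int\langle n,\xi\rangle>0$. Hence the map
$$(\zeta,a)\mapsto\Big(\mathcal L\zeta-an,\ \int\langle\zeta,n\rangle\Big)$$
is invertible. Extend $n$ to a neighborhood of $\gamma$. By the implicit function theorem, $\gamma$ continues to a smooth family of arcs with $\kappa=an^\perp$, where $a$ is constant on each arc. Each of them is convex in one of its two orientations.

In both cases Proposition \ref{shorten} bounds $d$ by the lengths in the family. This proves upper semicontinuity in the endpoints. With fixed endpoints, the derivative of these lengths at $s$ is $-\int_\gamma\partial_s\log\Omega_s\le Cd_s$. So the upper right derivative of $d_s$ is at most $Cd_s$ wherever $d_s$ is finite. Together with Step 1 this gives $d_1\le e^Cd_0$.

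{\bf 4.} Any two admissible functions satisfy the hypothesis for some $C$. It remains to find one admissible $\Omega$ with $d_\Omega(p,q)<\infty$.

At the images of $p$ and $q$ in $B$, take the germs of the $g$-geodesics tangent to the inward conormal of $K$. Along these germs $t=O(r^2)$, where $r$ is the distance to $B$. So a $C^1$-small perturbation of $K$ that fixes $B$ is a slice $\Sigma$ containing the germs. Extend the lifted germs to a smooth arc $\eta\subset\tS$ from $p$ to $q$, with $g$-curvature vector $\kappa$.

Choose $\psi\in C_c^\infty(\tD)$ with $\psi=0$ and $\nabla\psi=-\kappa$ along $\eta$. By Section \ref{conf}, $\Omega=e^\psi+\omega_\Sigma$ is admissible when $\lambda$ is large. By \eqref{confcurv}, $\eta$ is a geodesic of $\Omega^{-2}g$.
\end{proof}

\subsection{Null transport implies the quadrilateral inequality}

By uniformization we identify $\tK$ with the closed unit disc minus the limit set $\Lambda$ of a Fuchsian group $\Gamma\cong\pi_1(K)$ without parabolic elements. The set $\Lambda$ is nowhere dense in the circle, and $\tB$ is its complement in the circle. In particular $\tB$ is cyclically ordered.

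\begin{proposition}\label{quad}
If $a,b,c,e\in\tB$ are distinct and in cyclic order, then
\begin{equation}\label{kalmanson}
d(a,c)+d(b,e)\ge d(b,c)+d(a,e).
\end{equation}
Moreover, $d$ satisfies the triangle inequality.
\end{proposition}

\begin{proof}
Let $\gamma_1$ realize $d(a,c)$ and let $\gamma_2$ realize $d(b,e)$. A geodesic arc is convex in both orientations, so it has two wedges. Let $W_1$ be the wedge of $\gamma_1$ on the side of $b$, and let $W_2$ be the wedge of $\gamma_2$ on the side of $c$. Denote the opposite wedges by $W_1'$ and $W_2'$.

The edge of $W_1\cap W_2$ is compact, since it lies in $J(\gamma_1\cup\gamma_2)$ and in the closure of $\tD$. By Lemma \ref{edge} its only boundary points are $b$ and $c$. So it contains an edge arc $\alpha$ between $b$ and $c$. Likewise the edge of $W_1'\cap W_2'$ contains an edge arc $\alpha'$ between $a$ and $e$.

A point of $\alpha\cap W_1$ is unrelated to $\gamma_1$. It therefore lies in $J^+(\gamma_2)\cap J^-(\gamma_2)=\gamma_2$.

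Any other interior point $z$ of $\alpha$ lies in $\partial W_1\cap\overline{W_2}$. Let $x\in\gamma_1$ be a foot of $z$. We claim that $x\notin W_2'$. Otherwise the generator from $x$ to $z$ contains a point $x'$ with the same projection as a point $x''$ of $\gamma_2$. Suppose the generator is future directed; the other case is symmetric. If $t(x')\le t(x'')$, then $x\in J^-(\gamma_2)$. If $t(x')>t(x'')$, then $z\in I^+(\gamma_2)$. Both are impossible.

We apply Lemma \ref{transport}(2) to $W_1$. We then repeat the argument for $\alpha'$, this time transporting to $\gamma_2$ along $\partial W_2'$. This gives
\begin{align*}
|\alpha|&\le|\gamma_1\setminus W_2'|+|\gamma_2\cap W_1|,\\
|\alpha'|&\le|\gamma_1\cap W_2'|+|\gamma_2\setminus W_1|.
\end{align*}
The right-hand sides add up to $|\gamma_1|+|\gamma_2|$. Proposition \ref{shorten} now yields \eqref{kalmanson}.

Let $a,b,c$ be distinct. Choose $b'$ close to $b$ so that $a,b,b',c$ are in cyclic order for one orientation of the circle. Then $d(a,b')+d(b,c)\ge d(a,c)$ by \eqref{kalmanson}. Let $b'\to b$ and use upper semicontinuity.
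\end{proof}

Now let $\Omega$ be $\Gamma$-invariant. Then so is $d$. For $\phi\in\Gamma$ put
$$\ell(\phi)=\ell_\Omega(\phi)=\lim_{n\to\infty}\frac1n d(p,\phi^np).$$
By the triangle inequality the limit exists and does not depend on $p\in\tB$.

\begin{lemma}\label{closed}
If an acausal closed geodesic $c\subset D$ represents $\phi\ne1$, then $\ell(\phi)\le|c|$.
\end{lemma}

\begin{proof}
Let $\tilde c$ be the $\phi$-invariant line over $c$, with unit speed. Choose $p\in\tB$ on its left and $p'\in\tB$ on its right. Let $\eta$ be a geodesic arc between them. Then $\pi\eta$ separates the two fixed points of $\phi$. For large $n$ it is disjoint from $\pi(\phi^n\eta)$.

Intersect $W(\tilde c)$ with the wedges of $\eta$ and $\phi^n\eta$ that face each other. The edge of this intersection has the boundary points $p$ and $\phi^np$. Each of its points lies either on the boundary of one of the last two wedges or on $\tilde c$. In the second case it projects between $\pi\eta$ and $\pi(\phi^n\eta)$. Its parameter on $\tilde c$ then lies in an interval of length $n|c|+C$, with $C$ independent of $n$.

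So the edge is compact. Lemma \ref{transport}(2) and Proposition \ref{shorten} give
$$d(p,\phi^np)\le 2|\eta|+n|c|+C.$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The quadrilateral inequality implies a graph model}\label{graph}

Let $\Omega$ be admissible and $\Gamma$-invariant. We extend $\ell=\ell_\Omega$ to homotopy classes of curves. For a closed curve representing $\phi$ it is $\ell(\phi)$. For a path whose lift joins $p,q\in\tB$ it is $d(p,q)$. For a collection of curves it is the sum. Let $S_\Sigma^\Omega$ denote $S_\Sigma$ computed in $\Omega^{-2}g$.

\begin{proposition}\label{model}
For each $I$ let $c_I$ be a properly embedded compact one-manifold in $K$ that is homologous to $A_I$. Then there is $G\in\mathcal C_N$ such that
$$S^\Omega_\Sigma(I)\le G(I)\le\ell_\Omega(c_I)\qquad\mbox{for all $I$ and all slices }\Sigma .$$
\end{proposition}

\begin{proof}
{\bf 1.} \emph{The current.} Let $P\subset B$ be a finite set containing the endpoints of all regions and at least two points of each component of $B$. Choose one point in each component of $B\setminus P$. Let $Z$ be the union of $\Lambda$ and the lifts of the chosen points.

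The set $Z$ is compact, $\Gamma$-invariant and disjoint from $\tP$. Any arc of the circle between two points of $Z$ contains a point of $\tP$, and vice versa. For distinct $a,b\in\tP$, let $Z(a,b)$ be the part of $Z$ on the positively oriented arc from $a$ to $b$. These sets are compact and open in $Z$, and they form a basis of its topology.

Let $a,b,c,e\in\tP$ be in positive cyclic order, where $b=c$ and $e=a$ are allowed. Put
$$\mathfrak m\big(Z(a,b)\times Z(c,e)\big)=\tfrac12\big(d(a,c)+d(b,e)-d(b,c)-d(a,e)\big).$$
This is nonnegative by Proposition \ref{quad}. It is additive under subdivision of either factor, since the terms telescope. Every compact open subset of $Z^2\setminus\mathrm{diag}$ is a finite disjoint union of such boxes, and any two decompositions have a common refinement. By compactness, finite additivity on these sets implies countable additivity. So $\mathfrak m$ extends to a unique Radon measure on $Z^2\setminus\mathrm{diag}$. By uniqueness it is $\Gamma$-invariant.

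{\bf 2.} \emph{A pseudometric.} Regard $\sigma\in Z^2\setminus\mathrm{diag}$ as an oriented hyperbolic geodesic in the open disc $\mathbb H$. Let $f_\sigma$ equal $1$ on its left, $0$ on its right, and $\frac12$ on it. For $x,x'\in\mathbb H\cup\tP$ define
$$\delta(x,x')=\frac12\int|f_\sigma(x)-f_\sigma(x')|\,d\mathfrak m(\sigma).$$
The hyperbolic segment from $x$ to $x'$ stays away from $Z$. So the geodesics meeting it form a relatively compact set, and $\delta$ is finite.

Clearly $\delta$ is an invariant pseudometric. It is additive along hyperbolic geodesics, because each $f_\sigma$ is monotone along them. For distinct $a,b\in\tP$ we have
$$\delta(a,b)=\mathfrak m\big(Z(a,b)\times Z(b,a)\big)=d(a,b).$$
Hence $\frac1n\delta(x,\phi^nx)\to\ell(\phi)$ for all $x$. It follows that
\begin{equation}\label{axis}
\delta(x,\phi x)\ge\ell(\phi),\quad\mbox{with equality if $x$ lies on the axis of }\phi .
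\end{equation}

{\bf 3.} \emph{The graph.} Discard the null-homotopic closed components of the $c_I$. Replace every other component by the homotopic hyperbolic geodesic, keeping its endpoints in $P$. The union of these geodesics is a finite graph $X\subset K$. Give each edge of $X$ its $\delta$-length. Call the components of $K\setminus X$ faces.

Read mod $2$, the straightened $c_I$ is a chain in $X$ homologous to $A_I$. Together with $A_I$ it therefore bounds a union $R_I$ of faces. Taking $I=\{i\}$, we see that no face meets two different regions in $B\setminus P$.

Form the weighted dual graph of $X$, and merge the faces adjacent to $A_i$ into the terminal $i$. Let $G$ be its minimal cut function. By Step 2, the cut $R_I$ has weight at most $\ell(c_I)$. This is the upper bound.

{\bf 4.} \emph{The lower bound.} The edges crossed by a minimal cut for $I$ form a chain in $X$ homologous to $A_I$. Split this chain into edge-disjoint closed paths and paths between points of $\partial A_I$. It suffices to show the following for each of these paths: its weight is at least the infimum of the lengths of homotopic curves on $\Sigma$.

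Consider a path whose lift joins $p,q\in\tP$. Its weight is at least $\delta(p,q)=d(p,q)$, and \eqref{lower} applies.

Consider a closed path representing $\phi\ne1$. Its weight is at least $\ell(\phi)$ by \eqref{axis}. Let $\ell_\Sigma$ be the infimum of lengths in its free homotopy class on $\Sigma$. A path from $p$ to $\phi^np$ in $\tS$ projects to a loop of winding number $n$ in the annulus $\tS/\langle\phi\rangle$. After a small perturbation, this loop splits at its crossings into simple loops. Each of them has winding number $0$ or $\pm1$, so at least $n$ of them are essential. Hence
$$n\ell_\Sigma\le\operatorname{dist}_{\tS}(p,\phi^np)\le d(p,\phi^np),$$
and so $\ell_\Sigma\le\ell(\phi)$. For null-homotopic paths there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof $S$, $S_\Sigma$ and $|\gamma_I|$ refer to the original metric. Fix $\eta>0$. For each $I$ choose a slice $\Sigma_I$ containing $\gamma_I$, and a slice $\Sigma_I'$ with $S_{\Sigma_I'}(I)\ge\min(S(I),|\gamma_I|+1)-\eta$. Apply Lemma \ref{normal} to these finitely many slices.

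Put $\Omega=1+\varepsilon\omega_K$ and $\Omega_I=1+\varepsilon\omega_{\Sigma_I}$. These functions are admissible and invariant. They differ from $1$ by at most $C\varepsilon$ on $\overline D$, where $C$ does not depend on $\varepsilon$.

By \eqref{confcurv}, $\gamma_I$ consists of geodesics of $\Omega_I^{-2}g$, and their lengths are unchanged. The lifts of its components with endpoints are geodesic arcs, by Lemma \ref{limit}. Lemma \ref{closed} applies to its essential closed components. Hence $\ell_{\Omega_I}(\pi\gamma_I)\le|\gamma_I|$. Proposition \ref{continuity} then gives $\ell_\Omega(\pi\gamma_I)\le e^{C\varepsilon}|\gamma_I|$.

Apply Proposition \ref{model} with $c_I=\pi\gamma_I$. We obtain $G\in\mathcal C_N$ with
$$e^{-C\varepsilon}S_{\Sigma_I'}(I)\le S^\Omega_{\Sigma_I'}(I)\le G(I)\le e^{C\varepsilon}|\gamma_I|\qquad\mbox{for all } I .$$
Let $\varepsilon\to0$ and then $\eta\to0$. We find $S(I)\le|\gamma_I|$, so equality holds. We also find that $S$ is a limit of elements of $\mathcal C_N$. Since $\mathcal C_N$ is closed, $S\in\mathcal C_N$.
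\end{proof}

\section{Applications}

\subsection{The covariant entropy cone}

\begin{proof}[Proof of Corollary \ref{cone}]
One inclusion is Theorem \ref{main}. For the other, it is shown in \cite{BNO} that $\mathcal C_N$ is generated by the Ryu--Takayanagi entropies of hyperbolic surfaces with funnel ends, where the regions are unions of ends. Entropies add over components, so connected surfaces suffice.

Such a surface $(Y,h)$ is the totally geodesic slice $t=0$ of the locally anti-de Sitter space-time $-dt^2+\cos^2t\;h$, $|t|<\pi/2$. Cut each funnel along a curve equidistant from its closed geodesic. The resulting boundary $B$ is convex. The minimizing curves are closed geodesics of the space-time, and they are shortest on the slice $t=0$. So they are HRT curves, and by Theorem \ref{main} their lengths are the numbers $S(I)$.
\end{proof}

\subsection{Entropy inequalities}

Theorem \ref{main} applies to every linear inequality valid on $\mathcal C_N$, whether or not it has a proof by a contraction map. This includes the five-region inequalities of \cite{BNO} and the two infinite families of facets in \cite{CLY}. As an example we record the cyclic inequalities of \cite{BNO}.

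\begin{corollary}
In the setting of Theorem \ref{main} with $N=2k+1$, and with indices taken mod $N$ in $\{1,\dots,N\}$,
$$\sum_{i=1}^NS(\{i,\dots,i+k\})\ \ge\ \sum_{i=1}^NS(\{i,\dots,i+k-1\})+S(\{1,\dots,N\}).$$
\end{corollary}

These inequalities hold exactly for each cutoff $B$ to which the theorem applies. They therefore persist when the cutoff is removed, whenever the combination of entropies in question converges.

\end{document}
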